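\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand\Bbool{\mathbb{B}}
\newcommand\Cbb{\mathbb{C}}
\newcommand\Lbb{\mathbb{L}}
\newcommand\Mbb{\mathbb{M}}
\newcommand\Qbb{\mathbb{Q}}
\newcommand\Sbb{\mathbb{S}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\GB{\mathsf{GB}}
\newcommand\GCH{\mathsf{GCH}}
\newcommand\PFA{\mathsf{PFA}}
\newcommand\PID{\mathsf{PID}}
\newcommand\HOD{\mathrm{HOD}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Add{\mathrm{Add}}
\newcommand\supp{\operatorname{supp}}
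\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\forces{\Vdash}
\newcommand\seq[1]{\langle #1\rangle}

\title{Inner mantles along class well-orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reitz and Williams conjectured that, for every class well-order $\Gamma$, every model of set theory is the $\Gamma$-th inner mantle of a class forcing extension whose sequence of inner mantles does not stabilize before $\Gamma$. We prove this, simultaneously for inner mantles and iterated $\HOD$s, whenever $\Gamma$ has a largest element or has cofinality $\Ord$. In particular every model is an $\Ord$-th inner mantle, as Fuchs, Hamkins, and Reitz conjectured. We also show that the general conjecture fails: if an $\omega$-th inner mantle or iterated $\HOD$ satisfies the proper forcing axiom, then the sequence has stabilized at a finite stage. This corrects the limit case of the theorem of Reitz and Williams for ordinals.
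\end{abstract}

\maketitle

\section{Introduction and history}

The \emph{mantle} $M$ of a model of $\ZFC$ is the intersection of its \emph{grounds}, the inner models of $\ZFC$ of which it is a set forcing extension. By a theorem of Laver \cite{Laver} and Woodin the grounds form a definable family, so the mantle is a definable class, and Usuba \cite{Usuba} proved that it satisfies $\ZFC$. The mantle may have a still smaller mantle, so the operation can be iterated. Fuchs, Hamkins, and Reitz \cite[\S6]{FHR} conjectured that for each $\eta\le\Ord$, every model of $\ZFC$ is the $\eta$-th inner mantle of a model in which the iteration does not stabilize before $\eta$. The main theorem of Reitz and Williams \cite{RW} asserts this for ordinals $\eta$, together with its analogue for iterated $\HOD$. They left $\eta=\Ord$ open, and conjectured that the statement holds for every class well-order $\Gamma$, by a class forcing definable from $\Gamma$.

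This article settles these conjectures. The outcome depends on the cofinality of $\Gamma$, which we always take to be nonempty. Call $\Gamma$ a \emph{short limit} if it has no largest element but has a cofinal subclass which is a set. Every other $\Gamma$ has a largest element or has cofinality $\Ord$.

\begin{maintheorem}\label{main:positive}
Let $\Gamma$ be a class well-order and $\chi$ an infinite cardinal. There is a class forcing $\Lbb(\Gamma,\chi)$, uniformly definable from $\Gamma$ and $\chi$, which preserves G\"odel--Bernays set theory with choice, adds no $\chi$-sequences of ordinals, and forces the following.
\begin{enumerate}
\item The inner mantles $M^i$ and iterated $\HOD$s $\HOD^i$ exist for all $i\le\Gamma$. They satisfy $\ZFC$ and strictly decrease, and $M^i=\HOD^i$.
\item If $\Gamma$ is not a short limit, then $M^\Gamma=\HOD^\Gamma$ is the ground model.
\end{enumerate}
\end{maintheorem}

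So the conjecture holds for $\Ord$, $\Ord+\Ord$, $\Ord\times\Ord$, and for $\Gamma+1$ whatever $\Gamma$ is. Our second main theorem shows that the restriction in (2) cannot be dropped. Its hypothesis consists of the P-ideal dichotomy $\PID$ and $\mathfrak b>\omega_1$. Both follow from the proper forcing axiom $\PFA$ \cite{Todorcevic}, which is consistent relative to a supercompact cardinal.

\begin{maintheorem}\label{main:negative}
Suppose $V$ satisfies $\PID$ and $\mathfrak b>\omega_1$, and let $\Gamma$ be a class well-order of $V$ of cofinality $\omega$. If $V$ is the $\Gamma$-th inner mantle of an outer model, then the sequence of inner mantles of that model stabilizes before $\Gamma$. The same holds for iterated $\HOD$.
\end{maintheorem}

No assumption is made here about how the outer model arises. Both conjectures therefore fail already at $\omega$, provided $\PFA$ is consistent. For highly distributive forcing we obtain an exact classification, covering all cofinalities.

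\begin{maintheorem}\label{main:exact}
Assume there is a proper class of strongly compact cardinals. For a class well-order $\Gamma$ the following are equivalent.
\begin{enumerate}
\item For every $\chi$ there is a class forcing extension, with no new $\chi$-sequences of ordinals, whose $\Gamma$-th inner mantle is $V$ and whose sequence of inner mantles does not stabilize before $\Gamma$.
\item The same holds for iterated $\HOD$.
\item $\Gamma$ is not a short limit.
\end{enumerate}
\end{maintheorem}

As in \cite{RW}, our background theory $\GB$ is G\"odel--Bernays set theory with choice for sets. Outer models are understood to satisfy $\GB$ and to have the classes of the ground model among their classes. We write $i,j,k$ for points of $\Gamma$, write $0$ for the least point, and use $\Gamma$ itself for a new point placed on top.

\begin{definition}
The \emph{inner mantles} are given by letting $M^0$ be the universe, $M^{i+1}$ the mantle of $M^i$, and $M^k=\bigcap_{j<k}M^j$ at limits $k$. We say that $M^\Gamma$ \emph{exists} if there is a class $\seq{M^i:i\le\Gamma}$ obeying this recursion, with $M^i\models\ZFC$ for $i<\Gamma$ so that its mantle is defined. The \emph{iterated $\HOD$s} are defined likewise, requiring only $\ZF$. Either sequence \emph{stabilizes before $\Gamma$} if its $i$-th and $(i+1)$-th terms agree for some $i<\Gamma$.
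\end{definition}

Limit stages are known to be delicate. Williams \cite{Williams} showed that $M^\omega$ can be undefinable and can violate choice, in parallel with results of Harrington and McAloon on $\HOD^\omega$. The iterated $\HOD$ case of Main Theorem~\ref{main:positive} for $\Gamma=\Ord$ is due to Zadro\.zny \cite{Zadrozny}. Main Theorem~\ref{main:negative} contradicts the main theorem of \cite{RW} for $\eta$ of cofinality $\omega$, and also the version of Zadro\.zny's theorem for such $\eta$ that is quoted there. We locate the error in the limit step of \cite{RW} after Observation~\ref{obs:germ}, and we use no result of that paper. We do borrow its idea of spreading the coding points among the indices. Our successor step adapts \cite[Theorem 66]{FHR}, and our limit step adapts an argument of Jech \cite{JechTrees}. Coding by the locations of generics for ground model posets appears in \cite{Williams}.

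One case remains undecided. For short limits of uncountable cofinality we rule out only sufficiently distributive extensions, not all outer models; see Question~\ref{q:uncountable}.

Section~\ref{sec:forcing} constructs the forcing and Section~\ref{sec:mantles} proves Main Theorem~\ref{main:positive}. The other two main theorems are proved in Section~\ref{sec:obstructions}.

\section{The definition of the forcing}\label{sec:forcing}

The construction is shaped by the following phenomenon.

\begin{observation}\label{obs:germ}
Let $\seq{g_n:n<\omega}$ be generic for a full support product of atomless posets. Its \emph{germ}
\[
E=\{p : p(n)\in g_n\text{ for all but finitely many }n\}
\]
belongs to $V[\seq{g_m:m\ge n}]$ for every $n$, but not to $V$.
\end{observation}

\begin{proof}
The first assertion is clear. Any condition has extensions $q$ and $r$ which are incompatible at every coordinate. Then $q\forces q\in\dot E$ and $r\forces q\notin\dot E$, so no condition decides $\dot E$.
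\end{proof}

In the forcing $\Mbb(\omega)$ of \cite{RW}, the first $\omega$ coding points have indices $0,1,2,\dots$, and the forcing on them is such a product. Its germ lies in each of the models shown there to be the $n$-th inner mantle. So $\Mbb(\omega)$ does not force $M^\omega=V$. The proof in \cite{RW} applies a lemma of Jech to the Boolean completions of a continuous descending sequence of posets, but the sequence of completions need not be continuous.

We will instead put germs into the limit models deliberately, in such a way that the next mantle removes them. We force with a single ground model product and define all the intended inner mantles as submodels of its extension. Fix $\Gamma$ and $\chi$.

\subsection*{Preparation}
Let $\Sbb$ consist of pairs $(w,c)$, where $w$ is a function on an ordinal and $c$ is a closed bounded set of ordinals containing no uncountable regular cardinal, ordered by end-extension. This combines the usual forcings for global choice and for making $\Ord$ non-Mahlo (see \cite{GH}). For each $\nu$, the conditions with $\max c>\nu$ form a dense $\mathord\le\nu$-closed suborder. So $\Sbb$ adds no sets and preserves $\GB$. As it adds no descending $\omega$-sequences, $\Gamma$ remains a well-order. We force with $\Sbb$ and keep the name $V$.

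We now have a map $w\colon\Ord\to V$ taking each value unboundedly often, and a continuous increasing sequence $\seq{c_\beta:\beta\in\Ord}$ with $c_0=0$ and all other terms singular cardinals. If $w(\beta)$ is a pair consisting of a point of $\Gamma$ and a sequence, call this pair $(i_\beta,s^\beta)$. Otherwise let $(i_\beta,s^\beta)=(0,\emptyset)$. Give each $\xi\in[c_\beta,c_{\beta+1})$ the \emph{index} $I(\xi)=i_\beta$. Only boundedly many $c_\beta$ lie below an uncountable regular cardinal, so
\begin{equation}\label{eq:few}
|I''\mu|<\mu\quad\text{for every uncountable regular }\mu.
\end{equation}
This property will take the place of the closure assumption which confines \cite{RW} to set-length sequences.

\subsection*{The product}
Let $\seq{\lambda_\xi:\xi\in\Ord}$ enumerate the strong limit cardinals above $\chi$ which are not limits of strong limit cardinals. Put $\kappa_\xi=\lambda_\xi^+$ and
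\[
\Qbb^0_\xi=\Add(\kappa_\xi^+,1),\qquad \Qbb^1_\xi=\Add\bigl(\kappa_\xi,(2^{\kappa_\xi})^{++}\bigr).
\]
The first poset forces $2^{\kappa_\xi}=\kappa_\xi^+$ and the second forces $2^{\kappa_\xi}>\kappa_\xi^+$. Let $\Qbb$ be the set support product of the posets $\Qbb^0_\xi\times\Qbb^1_\xi$. We present the $\Qbb^e_\xi$ as posets of partial functions into $2$ on pairwise disjoint sets of \emph{cells}, so that a condition in $\Qbb$ is a single partial function on cells.

Write $\supp p$ for the set of coordinates $\xi$ at which $p$ is nontrivial. For a class $J$ of ordinals, $p\rest J$ is the part of $p$ on the coordinates in $J$. For $A\subseteq\Qbb$, let $A\rest J=\{p\in A:\supp p\subseteq J\}$.

Note that $|\Qbb\rest\xi|<\lambda_\xi$ and that $\Qbb\rest[\xi,\infty)$ is $\mathord<\kappa_\xi$-closed. So $\Qbb$ is a progressively closed product, and it preserves $\GB$ \cite{Reitz}. Let $H\subseteq\Qbb$ be generic, with components $H^e_\xi$. By Easton's lemma, every sequence of ordinals of length $<\kappa_\xi$ in $V[H]$ belongs to $V[H\rest\xi]$.

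\begin{lemma}\label{lem:product}
Let $N$ be an inner model of $\ZFC$ with $V\subseteq N\subseteq V[H]$.
\begin{enumerate}
\item The definitions of $\lambda_\xi$ and $\kappa_\xi$ give the same ordinals in $N$ as in $V$.
\item Suppose $H^e_\xi\in N$ and $N$ is contained in the extension by all the factors other than $\Qbb^{1-e}_\xi$. Then $N\models2^{\kappa_\xi}=\kappa_\xi^+$ if and only if $e=0$.
\item If $N\subseteq V[H\rest\theta]$, then each set of ordinals lying in both $V[H\rest\theta]$ and $N[H\rest[\theta,\infty)]$ lies in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The subsets of $\lambda_\xi$ are all added by forcing of size $<\lambda_\xi$. So $\lambda_\xi$ remains a strong limit with successor $\kappa_\xi$. The other strong limits of $V$ above $\chi$ are limits of the $\lambda_\xi$, and no new strong limits can appear.

(2) The extension in question arises from $V[H^e_\xi]$ by forcing of size $<\lambda_\xi$, followed by forcing which adds no subsets of $\lambda_{\xi+1}$. So these two models have the same cardinals in $[\kappa_\xi,\lambda_{\xi+1}]$ and the same value of $2^{\kappa_\xi}$. Any model of $\ZFC$ between them agrees.

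(3) Let $X$ be such a set, given by a $\Qbb\rest[\theta,\theta')$-name $\tau\in N$. Some $r$ forces $\tau=\check X$ over $V[H\rest\theta]$. Then $X=\{\alpha:r\forces\check\alpha\in\tau\}\in N$.
\end{proof}

\subsection*{The intended inner mantles}
We next decide which information about $H$ is to survive to which stage.

\begin{definition}
A \emph{simple token} is a nonempty condition $p\in\Qbb^e_\xi$, for some $\xi$ and $e$. Its \emph{level} is $I(\xi)$. A \emph{limit token} is a nonempty $p\in\Qbb$ such that $I''\supp p$ has no largest element. Its \emph{level} is $\sup I''\supp p\le\Gamma$.

For $\xi=c_\beta+\alpha<c_{\beta+1}$, the \emph{trigger} $t(\xi)$ is $s^\beta_\alpha$, provided this is defined and is either $0$, $1$, or a token in $\Qbb\rest\xi$ of level $>I(\xi)$. Otherwise $t(\xi)=0$.
\end{definition}

All of this takes place in $V$. Call a sequence $s=\seq{s_\alpha:\alpha<\nu}\in V$ an \emph{$i$-list} if each entry is $0$, $1$, or a token of level $>i$. By the choice of $w$, for each $i<\Gamma$ and each $i$-list $s$ there are arbitrarily large $\xi$ such that
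\begin{equation}\label{eq:blocks}
I(\xi+\alpha)=i\quad\text{and}\quad t(\xi+\alpha)=s_\alpha\qquad\text{for all }\alpha<\nu.
\end{equation}

\begin{definition}\label{def:D}
In $V[H]$ define a class $D$ of tokens and bits $b(\xi)$ as follows. The last two clauses are a recursion on $\xi$.
\begin{itemize}
\item A limit token $p$ of level $k$ is in $D$ if $p\rest\{\xi:I(\xi)\ge j\}\in H$ for some $j<k$.
\item $b(\xi)=1$ if $t(\xi)=1$ or $t(\xi)\in D$, and $b(\xi)=0$ otherwise.
\item A simple token $p\in\Qbb^e_\xi$ is in $D$ if $p\in H$ and $e=b(\xi)$.
\end{itemize}
For $i\le\Gamma$, let $D_i$ consist of the tokens in $D$ of level $\ge i$, and let $W_i=V[D_i]$.
\end{definition}

Thus $D$ records one of the two generics at each coordinate, together with the germs of the \emph{whole} product, including the generics which were not chosen.

Let us explain the notation $V[D_i]$. For a set $x\subseteq V$ in $V[H]$, the least inner model $V[x]$ of $\ZFC$ containing $V$ and $x$ is a set forcing extension of $V$ \cite[Chapter 15]{Jech}. For a class $A\subseteq\Qbb$ of $V[H]$ we put $V[A]=\bigcup_\theta V[A\rest\theta]$. By replacement in $V[H]$, each rank-initial segment of $V[A]$ is a rank-initial segment of some $V[A\rest\theta]$. So $V[A]$ is almost universal and closed under the G\"odel operations, and each of its sets is well-orderable in it. Hence it is an inner model of $\ZFC$.

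Limit tokens split in the following sense, as is immediate from the definition.
\begin{enumerate}
\item[(S)] A limit token $p$ of level $k$ is in $D$ if and only if each of $p\rest\theta$ and $p\rest[\theta,\infty)$ either has its indices bounded below $k$ or is a limit token of level $k$ in $D$.
\end{enumerate}

Say that $x$ is \emph{computed from} $y$ and $z$ if each statement ``$a\in x$'' is equivalent to an infinitary Boolean combination of membership statements about $y$ and $z$, where the combinations are assigned in $V$ independently of $H$. In that case $x\in V[y,z]$. Let $D_i^-$ be $D_i$ without the limit tokens of level exactly $i$. So $D_i^-=D_i$ for successors $i$, and $D^-_\Gamma=\emptyset$.

\begin{lemma}\label{lem:compute}
Let $j\le k\le\Gamma$ and $\theta\le\theta'$.
\begin{enumerate}
\item $D_j^-\rest\theta$ is computed from $D_k^-\rest\theta$ and $H\rest\{\xi<\theta:j\le I(\xi)<k\}$. In particular it is computed from $H\rest\{\xi<\theta:I(\xi)\ge j\}$.
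\item If $j<\Gamma$, then $D_j\rest\theta$ is computed from $D_{j+1}\rest\theta$ and $H\rest\{\xi<\theta:I(\xi)\le j\}$.
\item $D_j\rest\theta'$ is computed from $D_j\rest\theta$ and $H\rest[\theta,\theta')$. Hence $D_j\rest\theta\in V[H\rest\theta]$, and every set of ordinals in $W_j\cap V[H\rest\theta]$ lies in $V[D_j\rest\theta]$.
\item For each $\xi$, the model $W_0$ is contained in the extension by all the factors other than $\Qbb_\xi^{1-b(\xi)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whether a limit token of level $l>j$ is in $D$ depends only on $H$ at its coordinates with index in $[j,l)$. Whether a simple token at $\xi$ is in $D$ depends only on $H$ at $\xi$ and on the trigger, which is a constant or a token of higher level supported below $\xi$. Induction on $\xi$ gives (1). For (2), note also that the indices of a limit token of level $j$ are all below $j$. For (3), use (S) on the limit tokens and the same induction on the simple ones, and then apply Lemma~\ref{lem:product}(3). For (4), deleting one coordinate from a limit token does not affect its membership in $D$. So the recursion can be run using only $H^{b(\xi)}_\xi$ at $\xi$.
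\end{proof}

\subsection*{The forcing}
It remains to present $W_0$ as a forcing extension. The Boolean completions of the posets $\Qbb\rest\theta$ form an increasing chain of complete subalgebras. Let $\Cbb$ be their union, and regard $H$ as generic for $\Cbb$.

\begin{definition}
Let $\Bbool_\theta$ be the complete subalgebra generated by the Boolean values of ``$p\in\dot D$'' for tokens $p\in\Qbb\rest\theta$, and let $\Bbool=\bigcup_\theta\Bbool_\theta$. Finally, let $\Lbb(\Gamma,\chi)=\Sbb*\dot\Bbool$.
\end{definition}

\begin{lemma}\label{lem:presentation}
The filter $G=H\cap\Bbool$ is generic for $\Bbool$. The extension $V[G]$ satisfies $\GB$, its sets are those of $W_0$, and $\seq{W_i:i\le\Gamma}$ is one of its classes.
\end{lemma}

\begin{proof}
We show that each dense subclass of $\Bbool$ is predense in $\Cbb$. Given $p\in\Qbb\rest\theta$, let $\bar p$ be the least element of $\Bbool_\theta$ above $p$. Choose a nonzero $d\le\bar p$ in the dense class, say $d\in\Bbool_{\theta'}$ with $\theta'\ge\theta$. By Lemma~\ref{lem:compute}(3), $d$ lies in the complete subalgebra generated by $\Bbool_\theta$ and $\Qbb\rest[\theta,\theta')$. So $a\wedge r\le d$ for some nonzero $a\in\Bbool_\theta$ and some $r\in\Qbb\rest[\theta,\theta')$. Since $r$ is independent of $\Qbb\rest\theta$, we get $a\le\bar p$, then $a\wedge p\ne0$, and then $a\wedge p\wedge r\neq0$. Thus $p$ is compatible with $d$.

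We have $V[G\cap\Bbool_\theta]=V[D\rest\theta]$, so the sets of $V[G]$ are those of $W_0$. As the union of a chain of complete set subalgebras, $\Bbool$ satisfies the forcing theorem \cite{Reitz}, which gives predicative comprehension in $V[G]$. Each class $\dot A^G$ is a class of $V[H]$ and is the increasing union of the sets $(\dot A\cap V_\rho)^G\in W_0$. So separation and collection for such classes follow from collection in $V[H]$. Lastly, $D$ and the sequence of the $W_i$ are definable from $G$ and ground model classes.
\end{proof}

\section{Digging down to the ground model}\label{sec:mantles}

We show that the $W_i$ obey the recursions for both the inner mantles and the iterated $\HOD$s. We will repeatedly use the following fact. If an inner model $N$ of $\ZFC$ is contained in each of a family of inner models of $\ZFC$, and every set of ordinals in their intersection lies in $N$, then the intersection is $N$. Indeed, an $\in$-minimal counterexample would be a subset of $N$, and a bijection in $N$ would convert it to a set of ordinals.

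\begin{theorem}\label{thm:successor}
For $i<\Gamma$, both the mantle and the $\HOD$ of $W_i$ equal $W_{i+1}$, and $W_{i+1}\ne W_i$.
\end{theorem}

\begin{proof}
If $I(\xi)=i$ then $H^{b(\xi)}_\xi$ is in $W_i$. It is not in $W_{i+1}$, by Lemma~\ref{lem:compute}(1). The rest follows from three claims.

\begin{claim}
$W_{i+1}$ is contained in $\HOD^{W_i}$ and in every ground of $W_i$.
\end{claim}

For an $i$-list $s$ of length $\nu$, let $x_s=\{\alpha<\nu:s_\alpha=1\text{ or }s_\alpha\in D\}$. Every set of ordinals in $V$ has this form. If $s$ enumerates the tokens in $\Qbb\rest\theta$ of level $>i$, then $D_{i+1}\rest\theta$ is recovered from $s$ and $x_s$. So an inner model of $\ZFC$ containing every $x_s$ contains $W_{i+1}$.

Take $\xi$ as in \eqref{eq:blocks}. By Lemmas~\ref{lem:product}(2) and~\ref{lem:compute}(4), for $\alpha<\nu$ we have
\[
\alpha\in x_s\iff b(\xi+\alpha)=1\iff W_i\models\text{``$\GCH$ fails at $\kappa_{\xi+\alpha}$''}.
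\]
By Lemma~\ref{lem:product}(1), this defines $x_s$ in $W_i$ from $\lambda_\xi$ and $\nu$. A ground of $W_i$ agrees with $W_i$ about cardinals and the continuum function from some point on. As $\xi$ can be taken arbitrarily large, $x_s$ lies in that ground too.

\begin{claim}
Every set of ordinals $X$ in the mantle of $W_i$ lies in $W_{i+1}$.
\end{claim}

Fix $\theta$ with $X\in V[H\rest\theta]$, and put
\[
N=V[D_{i+1}\rest\theta],\qquad U=V\bigl[D_{i+1}\cup(D_i\rest[\theta,\infty))\bigr].
\]
Then $N\subseteq U\subseteq W_i$. Also $U\subseteq N[H\rest[\theta,\infty)]$. This holds for the tokens in $D_{i+1}$ by Lemma~\ref{lem:compute}(3), and membership in $D$ of a level $i$ token supported on $[\theta,\infty)$ depends only on $D_{i+1}$ and $H\rest[\theta,\infty)$.

By the intermediate model theorem, $V[D_i\rest\theta]=N[g]$ for some $g$ which is set-generic over $N$. Each $H\rest[\theta,\theta')$ is generic over $V[H\rest\theta]\supseteq N[g]$. By the product lemma, $g$ is generic over each $N[H\rest[\theta,\theta')]$, and hence over $U$. By (S), $U[g]$ contains every $D_i\rest\theta'$, so $U[g]=W_i$. Thus $U$ is a ground of $W_i$, and $X\in U$. Now Lemma~\ref{lem:product}(3) gives $X\in N\subseteq W_{i+1}$.

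\begin{claim}
Every set of ordinals $X$ which is ordinal definable in $W_i$ lies in $W_{i+1}$.
\end{claim}

By reflection, $X$ is definable from ordinals in a rank-initial segment of $W_i$. So it is ordinal definable in $V[D_i\rest\theta]$ for some $\theta$. Let $N=V[D_{i+1}\rest\theta]$ and $J=\{\xi<\theta:I(\xi)\le i\}$. By Lemma~\ref{lem:compute}(1), $H\rest J$ is generic over $N$. Lemma~\ref{lem:compute}(2) supplies a $\Qbb\rest J$-name $\dot A\in N$ for $D_i\rest\theta$.

Let $\pi\in V$ be the automorphism which flips the values on some set of cells belonging to coordinates in $J$. It preserves supports and levels, and it maps $D_{i+1}\rest\theta$ onto itself. The bits $b(\xi)$ for $\xi<\theta$ of index $i$ are already fixed in $N$. So Definition~\ref{def:D} gives $\dot A^{\pi''K}=\pi''\dot A^K$ for every $N$-generic $K$, and therefore $V[\dot A^{\pi''K}]=V[\dot A^K]$.

Any two conditions in $\Qbb\rest J$ can be made compatible by such a $\pi$. Hence the trivial condition decides, over $N$, every statement about $V[\dot A]$ with ordinal parameters. It follows that $X\in N$.
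\end{proof}

\begin{theorem}\label{thm:limit}
If $k\le\Gamma$ is a limit, then $W_k=\bigcap_{j<k}W_j$.
\end{theorem}

\begin{proof}
Let $X$ be a set of ordinals in the intersection, and fix $\theta$ with $X\in V[H\rest\theta]$. By Lemma~\ref{lem:compute}(3), $X\in V[D_j\rest\theta]$ for all $j<k$. If the points of $I''\theta$ below $k$ are bounded below $k$, then $D_j\rest\theta=D_k\rest\theta$ for large $j<k$, and we are done. In particular this covers the case where $k$ has cofinality $\Ord$.

Otherwise there are in $V$ a regular cardinal $\mu$ and an increasing sequence $\seq{j_\alpha:\alpha<\mu}$ of successor points cofinal in $k$. Let $\zeta$ be least with $\kappa_\zeta>\mu$. If $\mu=\omega$ then $\zeta=0$, and in any case $\zeta\le\mu$. So $|I''\zeta|<\mu$ by \eqref{eq:few}. After discarding an initial segment of the $j_\alpha$, we may therefore assume that the sets
\[
J_\alpha=\{\xi<\theta:j_\alpha\le I(\xi)<k\}
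\]
are disjoint from $\zeta$. Then $\Qbb\rest J_0$ is $\mathord<\kappa_\zeta$-closed in $V$.

Let $N=V[D_k^-\rest\theta]$. By Lemma~\ref{lem:compute}(1), $H\rest J_0$ is generic over $N$ and $X\in N[H\rest J_\alpha]$ for every $\alpha$. Working in $V[H]$, choose $\Qbb\rest J_\alpha$-names $\tau_\alpha\in N$ for $X$, and conditions $p_\alpha\in H\rest J_0$ forcing $\tau_\alpha=\tau_0$ over $N$.

The sequence $\seq{p_\alpha:\alpha<\mu}$ lies in $V[H\rest\zeta]$. So its range is covered by a set $B\subseteq\Qbb\rest J_0$ in $V$ of size $<\kappa_\zeta$. By closure, there are densely many conditions which, for each member of $B$, either extend it or are incompatible with it. Hence a single $p\in H\rest J_0$ extends every $p_\alpha$.

Let $E=\{q\in\Qbb\rest J_0:q\rest J_\alpha\in H\text{ for some }\alpha\}$. A condition $q\in\Qbb\rest J_0$ is in $E$ exactly when its indices are bounded below $k$ or it is a limit token of level $k$ in $D$. So $E\in W_k$. We claim that
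\[
X=\{\gamma:\text{some $q\in E$ with $q\le p$ forces $\check\gamma\in\tau_0$ over $N$}\}.
\]
If $\gamma\in X$ then some $q\in H\rest J_0$ is a witness. Conversely, let $q$ be a witness, with $q\rest J_\alpha\in H$. Since $q\le p_\alpha$, it forces $\check\gamma\in\tau_\alpha$. As $\tau_\alpha$ is a $\Qbb\rest J_\alpha$-name, $q\rest J_\alpha$ forces the same, and so $\gamma\in X$. This proves the claim, and shows that $X\in W_k$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:positive}]
By Lemma~\ref{lem:presentation} and Theorems~\ref{thm:successor} and~\ref{thm:limit}, in $V[G]$ the class $\seq{W_i:i\le\Gamma}$ is both the sequence of inner mantles and the sequence of iterated $\HOD$s, and it strictly decreases. No $\chi$-sequences are added, since $\kappa_0>\chi$. A token of level $\Gamma$ exists only if $\Gamma$ is a short limit, so in every other case $W_\Gamma=V$. Each nonzero element of $\Bbool$ belongs to some $G$ of the form $H\cap\Bbool$, so these conclusions are forced by the trivial condition.
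\end{proof}

\section{Obstructions at short limits}\label{sec:obstructions}

When $\Gamma$ is a short limit, our forcing leaves germs in $M^\Gamma$. We now show that over suitable ground models something must always be left behind. The argument for cofinality $\omega$ applies to very general sequences of inner models.

Throughout, $W$ denotes the ambient universe, and $(N)_\rho$ denotes the $\rho$-th rank of an inner model $N$. Following Larson and Zapletal \cite[Chapter 4]{LZ}, call a descending class sequence $\seq{N_n:n<\omega}$ of inner models of $\ZFC$ \emph{coherent} if $\seq{(N_m)_\rho:m\ge n}\in N_n$ for all $n$ and $\rho$.

\begin{theorem}\label{thm:pid}
If the intersection of a coherent sequence satisfies $\ZFC+\PID+\mathfrak b>\omega_1$, then the sequence is eventually constant.
\end{theorem}

We first need to make choices in all the $N_n$ in a way which each of them can continue. The tool is a form of Shelah's theorem \cite{Shelah} that, for a singular strong limit $\kappa$ of uncountable cofinality, $\mathcal P(\kappa)\subseteq\HOD_x$ for some $x\subseteq\kappa$; see also \cite{CFMRS}. We include a proof because we need the choices to be absolute.

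\begin{lemma}\label{lem:frames}
Let $\seq{N_n:n<\omega}$ be coherent. For arbitrarily large limit ordinals $\lambda$ there are well-orders $\lhd_n$ of $(N_n)_\lambda$ such that $\seq{\lhd_m:m\ge n}\in N_n$ for every $n$.
\end{lemma}

\begin{proof}
Compute cardinals in $W$. Let $\nu=\omega_1$, take any $\delta>(2^\nu)^+$, and put $\lambda=\delta+\nu$. Let $\mathcal G_n$ be the set of well-orders of $(N_n)_\lambda$ which lie in $N_n$. Start with any $\lhd_0\in\mathcal G_0$. Given $\lhd_n\in\mathcal G_n$, we select a member of $\mathcal G_{n+1}$.

For $X\in\mathcal G_{n+1}$ and $\alpha<\nu$, let $f_X(\alpha)$ be the position of $X\cap(W)_{\delta+\alpha}$ in $\lhd_n$. Distinct $X$ give eventually different functions $f_X\colon\nu\to\Ord$. Eventual strict domination is well-founded on such functions. Let $\mathcal F$ be the nonempty set of those $f_X$ which are minimal for it. For distinct $f,f'\in\mathcal F$ there is an $\alpha$ with $f(\alpha)>f'(\alpha)$, since otherwise $f'$ would not be minimal.

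It follows that $|\mathcal F|\le2^\nu$. For if $\seq{f_\beta:\beta<(2^\nu)^+}$ were distinct members of $\mathcal F$, we could color each pair $\beta<\gamma$ by an $\alpha$ with $f_\beta(\alpha)>f_\gamma(\alpha)$. The Erd\H{o}s--Rado theorem would then give an infinite descending sequence of ordinals.

So the union of the ranges of the functions in $\mathcal F$ has order type less than $\delta$. Let $\sigma$ be its transitive collapse. Everything so far was constructed absolutely from $\lhd_n$ and $\mathcal G_{n+1}$, both of which are in $N_n$. Hence $\sigma\circ f\in(N_n)_\lambda$ for each $f\in\mathcal F$. Let $\lhd_{n+1}$ be the $X$ with $f_X\in\mathcal F$ for which $\sigma\circ f_X$ is $\lhd_n$-least.

By coherence, $\seq{\mathcal G_m:m\ge n}\in N_n$. So $N_n$ can run this recursion from $\lhd_n$ onward, and it obtains the same result.
\end{proof}

Recall that an ideal $\mathcal I$ of countable subsets of a set $F$, containing the finite sets, is a \emph{P-ideal} if for any countably many members of $\mathcal I$ there is a member which contains each of them modulo a finite set. The principle $\PID$ \cite{Todorcevic} says that for every P-ideal one of the following holds.
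\begin{enumerate}
\item[(a)] Some uncountable $X\subseteq F$ has all of its countable subsets in $\mathcal I$.
\item[(b)] $F=\bigcup_{l<\omega}X_l$, where no $X_l$ has an infinite subset in $\mathcal I$.
\end{enumerate}
Our use of it is in the spirit of Viale's covering arguments \cite{Viale}. The diagonal principle $(*)$ below is the one used by Zapletal \cite{Zapletal} to obtain dependent choice in intersection models.

\begin{proof}[Proof of Theorem~\ref{thm:pid}]
Let $N=\bigcap_nN_n$, and suppose that $N_n\ne N$ for all $n$. Then each $N_n$ has a set of ordinals which is not in $N$. So there is a single $\theta$ such that each $N_n\setminus N$ contains a function $\theta\to2$. Apply Lemma~\ref{lem:frames} with $\lambda>\theta$, and let $g_n$ be the $\lhd_n$-least such function. Then $\seq{g_m:m\ge n}\in N_n$ for all $n$.

Since each $N_n$ is closed under finite changes by elements of $N$, we have:
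\begin{enumerate}
\item[$(*)$] If $s_m\in N$ for all $m$, and $\seq{s_m:m\ge n}\in N_n$ for all $n$, then $\seq{s_m:m<\omega}\in N$.
\end{enumerate}

Let $F=({}^\omega\theta)^N$. For $f\in F$, the real $\seq{g_m(f(m)):m<\omega}$ is in $N$ by $(*)$. The set of pairs $(f,c)\in F\times({}^\omega2)^N$ such that $c$ eventually agrees with this real lies in every $N_n$, and so in $N$. Choose in $N$ one such $c_f$ for each $f$, and put
\[
E_n=\{f\in F:c_f(m)=g_m(f(m))\text{ for all }m\ge n\}.
\]
The sets $E_n$ increase, their union is $F$, and $\seq{E_m:m\ge n}\in N_n$. Let $\mathcal I$ consist of the sets $A\in N$ which are countable subsets of $F$ in $N$ and meet each $E_m$ in a finite set. Any tail of the $E_m$ defines $\mathcal I$, so $\mathcal I\in N$.

\begin{claim}
$\mathcal I$ is a P-ideal in $N$.
\end{claim}

Let $\seq{A_m:m<\omega}\in N$ be a sequence from $\mathcal I$. The sets $A_m\cap E_m$ are finite, so by $(*)$ their sequence lies in $N$. Then $A=\bigcup_m(A_m\setminus E_m)$ is in $N$ and contains each $A_m$ modulo a finite set. Also $A\cap E_n\subseteq\bigcup_{m<n}(A_m\cap E_n)$ is finite, so $A\in\mathcal I$.

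\begin{claim}
Alternative (a) fails in $N$.
\end{claim}

Otherwise $N$ has an injective sequence $\seq{f_\beta:\beta<\omega_1^N}$ whose proper initial segments all have their ranges in $\mathcal I$. Let $B_m=\{\beta:f_\beta\in E_m\}$. For $\beta<\omega_1^N$, the function $u_\beta(m)=|B_m\cap\beta|$ takes finite values, and it is in $N$ by $(*)$. As with the $c_f$, there is a sequence in $N$ whose $\beta$-th term eventually agrees with $u_\beta$. Since $\mathfrak b>\omega_1$ in $N$, a single $u\in N$ eventually strictly dominates every $u_\beta$.

Let $s_m$ consist of the first $u(m)$ elements of $B_m$, or of all of them if there are fewer. By $(*)$ the sequence of the $s_m$ is in $N$, so some $\beta<\omega_1^N$ lies in no $s_m$. But for large $m$ we have $\beta\in B_m$ and $|B_m\cap\beta|<u(m)$, which gives $\beta\in s_m$. This contradiction proves the claim.

So there is $\seq{X_l:l<\omega}\in N$ as in (b). Each $X_l$ is contained in some $E_m$. For if not, fix a well-order of $F$ in $N$ and let $s_m$ be the least element of $X_l\setminus E_m$. By $(*)$ the set $\{s_m:m<\omega\}$ is countable in $N$. It is infinite, and it meets each $E_m$ in at most $m$ points, contrary to (b).

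Next, there is an $l$ such that $\{f(m):f\in X_l\}=\theta$ for all large $m$. Otherwise we could choose in $N$ numbers $m_0<m_1<\cdots$ and a function $f^*\in F$ with $f^*(m_l)\notin\{f(m_l):f\in X_l\}$ for each $l$, and then $f^*$ would lie in no $X_l$. Fix such an $l$, and take $m$ so large that also $X_l\subseteq E_m$. Then
\[
g_m=\{(f(m),c_f(m)):f\in X_l\}\in N,
\]
contrary to the choice of $g_m$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:negative}]
Let $\seq{K^i:i\le\Gamma}$ be the sequence of inner mantles or of iterated $\HOD$s in the outer model $W$, with $K^\Gamma=V$. Let $\varphi$ be the formula defining the mantle or $\HOD$, respectively. Choose in $V$ an increasing sequence $\seq{i_n:n<\omega}$ of successor points cofinal in $\Gamma$. The models $N_n=K^{i_n}$ satisfy $\ZFC$ and have intersection $V$. By Theorem~\ref{thm:pid} it suffices to check that they form a coherent sequence.

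Apply reflection in $W$, with $\Gamma$ and $\seq{K^i:i\le\Gamma}$ as class parameters. We obtain arbitrarily large $\rho$, above the rank of $\seq{i_n:n<\omega}$, for which $\seq{(K^i)_\rho:i\in\Gamma\cap V_\rho}$ obeys the corresponding recursion along the set well-order $\Gamma\cap V_\rho$. That is, each successor term is the set defined by $\varphi$ over the preceding term, and each limit term is the intersection of the earlier ones.

This is an absolute recursion on sets. Both $\Gamma\cap V_\rho$ and $\seq{i_n:n<\omega}$ belong to $V\subseteq N_n$. So $N_n$ can run the recursion from $(N_n)_\rho$ onward and thereby compute $\seq{(N_m)_\rho:m\ge n}$.
\end{proof}

For other cofinalities we use a strongly compact cardinal in place of $\PID$.

\begin{theorem}\label{thm:compact}
In $V$, let $\mu$ be an infinite regular cardinal and let $\kappa>\mu$ be strongly compact. Let $W$ be an outer model with no new sequences of ordinals of length $<\kappa$. Then any descending class sequence $\seq{N_\alpha:\alpha<\mu}$ of inner models of $\ZFC$ in $W$ with intersection $V$ is eventually constant.
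\end{theorem}

\begin{proof}
Otherwise there are $\theta\ge\kappa$ and functions $g_\alpha\colon\theta\to2$ in $N_\alpha\setminus V$ for $\alpha<\mu$. Each $N_\alpha$ satisfies choice and contains all $\mu$-sequences of ordinals, so it is closed under $\mu$-sequences. Hence $\seq{g_\beta:\alpha\le\beta<\mu}\in N_\alpha$.

For $a\in\mathcal P_\kappa(\theta)$, the sequence $\seq{g_\alpha\rest a:\alpha<\mu}$ lies in $V$. Consider the set of pairs $(a,c)\in V$, where $c$ is a $\mu$-sequence of functions $a\to2$ with $c(\alpha)=g_\alpha\rest a$ for all large $\alpha$. This set lies in every $N_\alpha$, and so in $V$. Choose in $V$ one such $c_a$ for each $a$.

Let $\mathcal U\in V$ be a fine $\kappa$-complete ultrafilter on $\mathcal P_\kappa(\theta)$. Define $h_\alpha\colon\theta\to2$ in $V$ by letting $h_\alpha(\gamma)$ be the value of $c_a(\alpha)(\gamma)$ for $\mathcal U$-almost all $a$. Since $g_\alpha\notin V$, we can pick $\gamma_\alpha$ with $g_\alpha(\gamma_\alpha)\ne h_\alpha(\gamma_\alpha)$. The sequence of the $\gamma_\alpha$ is in $V$. By fineness and $\kappa$-completeness, a single $a$ contains every $\gamma_\alpha$ and satisfies $c_a(\alpha)(\gamma_\alpha)=h_\alpha(\gamma_\alpha)$ for all $\alpha$. But $c_a(\alpha)=g_\alpha\rest a$ for large $\alpha$, a contradiction.
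\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:exact}]
Main Theorem~\ref{main:positive} shows that (3) implies (1) and (2). Suppose instead that $\Gamma$ is a short limit, of cofinality $\mu$, and let $\chi>\mu$ be strongly compact. Given an extension as in (1) or (2), apply Theorem~\ref{thm:compact} with $\kappa=\chi$ to the terms of the sequence along a cofinal $\mu$-sequence of successor points. It shows that the sequence stabilizes before $\Gamma$, a contradiction.
\end{proof}

For cofinality $\omega$ we needed no restriction on the outer model. The difference is that $(*)$ has no analogue at uncountable cofinalities, where the initial segments of a diagonal sequence may themselves be new. We do not know whether this can be exploited.

\begin{question}\label{q:uncountable}
Is every model of $\ZFC$ the $\omega_1$-th inner mantle of an outer model whose sequence of inner mantles does not stabilize before $\omega_1$?
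\end{question}

Some models are $\omega$-th inner mantles without earlier stabilization, for instance the model $M^\omega$ of any extension by $\Lbb(\omega,\omega)$. Main Theorem~\ref{main:negative} shows that others are not, but its hypothesis has large cardinal strength.

\begin{question}
Does the existence of a model which is not such an $\omega$-th inner mantle require large cardinals? In particular, is $L$ such an $\omega$-th inner mantle?
\end{question}

\begin{thebibliography}{CFMRS18}

\bibitem[CFMRS18]{CFMRS} J. Cummings, S.-D. Friedman, M. Magidor, A. Rinot, and D. Sinapova, \emph{Ordinal definable subsets of singular cardinals}, Israel J. Math. 226 (2018), 781--804.

\bibitem[FHR15]{FHR} G. Fuchs, J. D. Hamkins, and J. Reitz, \emph{Set-theoretic geology}, Ann. Pure Appl. Logic 166 (2015), 464--501.

\bibitem[GH19]{GH} V. Gitman and J. D. Hamkins, \emph{A model of the generic Vop\v{e}nka principle in which the ordinals are not Mahlo}, Arch. Math. Logic 58 (2019), 245--265.

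\bibitem[Jec75]{JechTrees} T. Jech, \emph{Forcing with trees and ordinal definability}, Ann. Math. Logic 7 (1975), 387--409.

\bibitem[Jec03]{Jech} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem[LZ20]{LZ} P. B. Larson and J. Zapletal, \emph{Geometric Set Theory}, American Mathematical Society, 2020.

\bibitem[Lav07]{Laver} R. Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann. Pure Appl. Logic 149 (2007), 1--6.

\bibitem[Rei06]{Reitz} J. Reitz, \emph{The Ground Axiom}, Ph.D. thesis, CUNY Graduate Center, 2006.

\bibitem[RW19]{RW} J. Reitz and K. J. Williams, \emph{Inner mantles and iterated HOD}, Math. Log. Q. 65 (2019); arXiv:1810.08702.

\bibitem[She97]{Shelah} S. Shelah, \emph{Set theory without choice: not everything on cofinality is possible}, Arch. Math. Logic 36 (1997), 81--125.

\bibitem[Tod00]{Todorcevic} S. Todor\v{c}evi\'c, \emph{A dichotomy for P-ideals of countable sets}, Fund. Math. 166 (2000), 251--267.

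\bibitem[Usu17]{Usuba} T. Usuba, \emph{The downward directed grounds hypothesis and very large cardinals}, J. Math. Log. 17 (2017); arXiv:1707.05132.

\bibitem[Via08]{Viale} M. Viale, \emph{A family of covering properties}, Math. Log. Q. 54 (2008), 221--238.

\bibitem[Wil21]{Williams} K. J. Williams, \emph{The $\omega$-th inner mantle}, arXiv:2106.07812.

\bibitem[Zad83]{Zadrozny} W. Zadro\.zny, \emph{Iterating ordinal definability}, Ann. Pure Appl. Logic 24 (1983), 263--310.

\bibitem[Zap26]{Zapletal} J. Zapletal, \emph{The Boolean prime ideal theorem and Vitali sets}, arXiv:2609.17087.

\end{thebibliography}

\end{document}
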